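\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A short proof of mass scaling for the near-critical\\ Ising model in dimensions $d\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Panis recently proved near-critical upper and lower bounds on the truncated two-point function of the Ising model on $\mathbb Z^d$, $d\geq4$, for $\beta\leq\beta_c$ and $h\geq0$. We give a short proof of these bounds which uses no graphical representation. Like the original, it starts from the zero-field estimates of Duminil-Copin and Panis and the magnetisation estimates of Aizenman and Fern\'andez. To pass from $h=0$ to $h>0$, we read Lebowitz's inequality as a differential inequality along a segment of the $(\beta,h)$ plane and apply Gr\"onwall's lemma. In dimension four, this gives smaller logarithmic corrections. In dimensions $d>4$, we also deduce that the mass is within a constant factor of $\max\bigl((\beta_c-\beta)^{1/2},h^{1/3}\bigr)$.
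\end{abstract}

\section{Introduction}

The Ising model can be moved away from its critical point by raising the temperature or by adding a magnetic field. Either change makes correlations decay exponentially, and this paper concerns the rate of that decay. Background on the model, including the standard facts recalled in this introduction, can be found in \cite{FV}.

Write $x\sim y$ when $x,y\in\mathbb Z^d$ are nearest neighbours. For a finite set $\Lambda\subset\mathbb Z^d$ with edge set $E(\Lambda)$, an \emph{inverse temperature} $\beta\geq0$ and a \emph{magnetic field} $h\geq0$, the Ising measure with free boundary condition is given by
\begin{equation}
\langle F\rangle_{\Lambda,\beta,h}:=\frac1{Z_{\Lambda,\beta,h}}\sum_{\sigma\in\{-1,1\}^\Lambda}F(\sigma)\exp\Big(\beta\sum_{uv\in E(\Lambda)}\sigma_u\sigma_v+h\sum_{u\in\Lambda}\sigma_u\Big),
\end{equation}
where $Z_{\Lambda,\beta,h}$ is the normalising constant. As $\Lambda\nearrow\mathbb Z^d$, these measures converge to a measure $\langle\cdot\rangle_{\beta,h}$ which has all the symmetries of the lattice. We write $\langle F;F'\rangle:=\langle FF'\rangle-\langle F\rangle\langle F'\rangle$ for covariances. The \emph{magnetisation} and the \emph{susceptibility} are
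\begin{equation}
M(\beta,h):=\langle\sigma_0\rangle_{\beta,h},\qquad \chi(\beta,h):=\sum_{x\in\mathbb Z^d}\langle\sigma_0;\sigma_x\rangle_{\beta,h},
\end{equation}
and the critical inverse temperature is $\beta_c:=\inf\{\beta:M(\beta,0^+)>0\}$.

Our object of study is the \emph{truncated two-point function} $\langle\sigma_0;\sigma_x\rangle_{\beta,h}$ for $\beta\leq\beta_c$. Its decay rate
\begin{equation}\label{eq:xi}
\xi(\beta,h)^{-1}:=-\lim_{n\to\infty}\frac1n\log\langle\sigma_0;\sigma_{n\mathbf e_1}\rangle_{\beta,h},\qquad \mathbf e_1:=(1,0,\ldots,0),
\end{equation}
exists by an inequality of Graham \cite{Graham}. This rate is the \emph{mass}, and $\xi(\beta,h)$ is the \emph{correlation length}. When $d\geq4$, scaling theory predicts that $\xi(\beta,h)$ behaves near $(\beta_c,0)$ like
\begin{equation}
\ell(\beta,h):=(\beta_c-\beta)^{-1/2}\wedge h^{-1/3},
\end{equation}
with logarithmic corrections if $d=4$. Panis \cite{Panis} established this up to logarithmic factors by proving pointwise bounds on the truncated two-point function. Our purpose is to give a simpler proof of those bounds.

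\medskip
\noindent\textbf{Notations.} We set $|x|:=\max_i|x_i|$ and $\Lambda_r:=\{x\in\mathbb Z^d:|x|\leq r\}$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum. Unless stated otherwise, constants depend only on $d$ and, where it appears, on $\varepsilon$. The relations $\lesssim$, $\gtrsim$ and $\asymp$ hold up to such constants. To treat all dimensions together, we let
\begin{equation}
\lambda(s):=1\quad\text{if }d>4,\qquad\qquad\lambda(s):=|\log s|\quad\text{if }d=4.
\end{equation}

\subsection{The near-critical regime}

At fixed off-critical parameters, the truncated two-point function has Ornstein--Zernike asymptotics, see \cite{CIV} for $\beta<\beta_c$, $h=0$ and \cite{Ott} for $h>0$. To determine the scaling of the mass, one needs instead estimates that are uniform as $(\beta,h)\to(\beta_c,0)$. In the plane, such estimates at $\beta=\beta_c$ are due to Camia, Jiang and Newman \cite{CJN}, and a second proof of the exponential decay was given by Klausen and Raoufi \cite{KR}.

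In dimensions $d\geq4$, Aizenman and Fern\'andez \cite{AF} found the behaviour of $M(\beta_c,h)$, and Duminil-Copin and Panis \cite{DP} obtained near-critical bounds on the two-point function at $h=0$. The contribution of \cite{Panis} is the passage from these two results to pointwise bounds at $h>0$. The upper bound there is proved for an auxiliary two-point function, built from the backbone of a random current. The proof involves a Simon--Lieb inequality for this function, applied uniformly over depleted graphs and averaged over a random set. That set comes from a folded current, and is controlled through the switching lemma and gradient estimates. The lower bound in \cite{Panis} rests on a diagrammatic estimate for the three-point function taken from \cite{AF}. We know of no other proof of these bounds.

We start from the same two results, stated below as Theorems \ref{thm:DP} and \ref{thm:AF}. Beyond them, we use only classical correlation inequalities. No result of \cite{Panis} is used.

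\subsection{Statement of the results}

For small $\delta>0$, let
\begin{equation}
\mathcal Q_\delta:=\big([\beta_c-\delta,\beta_c]\times[0,\delta]\big)\setminus\{(\beta_c,0)\}.
\end{equation}
On this set, $\ell(\beta,h)\geq\delta^{-1/3}$. The first statement is \cite[Theorem~1.1]{Panis}.

\begin{Thm}\label{thm:main}
Let $d>4$. One can find $c,C,\delta>0$ such that, for all $(\beta,h)\in\mathcal Q_\delta$ and with $\ell=\ell(\beta,h)$,
\begin{align}
\langle\sigma_0;\sigma_x\rangle_{\beta,h}&\leq\frac{C}{1\vee|x|^{d-2}}\exp\Big(-c\frac{|x|}{\ell}\Big)&&\text{for all }x\in\mathbb Z^d,\label{eq:upper}\\
\langle\sigma_0;\sigma_x\rangle_{\beta,h}&\geq\frac{c}{1\vee|x|^{d-2}}&&\text{for }|x|\leq c\,\ell.\label{eq:lower}
\end{align}
\end{Thm}

The second statement strengthens \cite[Theorem~1.2]{Panis}, which has $2$ in place of both occurrences of $3/2$.

\begin{Thm}\label{thm:main4}
Let $d=4$ and $\varepsilon>0$. One can find $c,C,\delta>0$ such that, for all $(\beta,h)\in\mathcal Q_\delta$ and with $\ell=\ell(\beta,h)$,
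\begin{align}
\langle\sigma_0;\sigma_x\rangle_{\beta,h}&\leq\frac{C}{1\vee|x|^{2}}\exp\Big(-c\frac{|x|}{\ell(\log\ell)^{3/2+\varepsilon}}\Big)&&\text{for all }x\in\mathbb Z^4,\label{eq:upper4}\\
\langle\sigma_0;\sigma_x\rangle_{\beta,h}&\geq\frac{c}{1\vee|x|^{2}\log|x|}&&\text{for }|x|\leq c\,\ell(\log\ell)^{-3/2},\label{eq:lower4}
\end{align}
where $|x|^2\log|x|$ is read as $0$ at $x=0$.
\end{Thm}

These bounds determine the scaling of the mass.

\begin{Coro}\label{coro:mass}
Let $d\geq4$ and $\varepsilon>0$. If $\delta$ is small enough, then for all $(\beta,h)\in\mathcal Q_\delta$ and with $\ell=\ell(\beta,h)$, one has $\xi(\beta,h)\asymp\ell$ when $d>4$, and
\begin{equation}
\ell(\log\ell)^{-3/2-\varepsilon}\lesssim\xi(\beta,h)\lesssim\ell(\log\ell)^{3/2+\varepsilon}\qquad\text{when }d=4.
\end{equation}
\end{Coro}

For $d>4$, the estimate $\xi\asymp\ell$ is stated as an expectation in \cite{Panis}, where the lower bound is proved with a logarithmic loss. The loss is removed by the classical log-convexity that comes from reflection positivity \cite{FILS}. This step does not depend on how Theorem \ref{thm:main} is proved.

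\begin{proof}[Proof of Corollary~\textup{\ref{coro:mass}}]
The upper bounds follow from \eqref{eq:xi}, \eqref{eq:upper} and \eqref{eq:upper4}. For the lower bounds, let $g(n):=\langle\sigma_0;\sigma_{n\mathbf e_1}\rangle_{\beta,h}$. Conditionally on the spins in $\{x_1=0\}$, the two halves of a box $\Lambda_r$ are independent and have the same law up to reflection. Hence, for $i,j\geq1$, the covariance of $\sigma_{-i\mathbf e_1}$ and $\sigma_{j\mathbf e_1}$ in $\Lambda_r$ equals $\langle f_if_j\rangle_{\Lambda_r,\beta,h}$, where $f_j$ is the conditional mean of the centred spin at $j\mathbf e_1$. Applying the Cauchy--Schwarz inequality and letting $r\to\infty$ gives $g(i+j)^2\leq g(2i)g(2j)$.

Let $n$ be the largest integer such that \eqref{eq:lower}, or \eqref{eq:lower4} if $d=4$, applies to $4n\mathbf e_1$. By the above, the ratio $g(2(j+1)n)/g(2jn)$ is non-decreasing in $j\geq1$, so that
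\begin{equation}
\xi(\beta,h)^{-1}\leq\frac1{2n}\log\frac{g(2n)}{g(4n)}.
\end{equation}
The two theorems give $g(2n)/g(4n)\lesssim\lambda(\ell)$, and the result follows.
\end{proof}

\subsection{Strategy of proof}

We describe the case $d>4$ and $\beta=\beta_c$. Regard the truncated two-point function as a matrix $G$, and let $J$ be the adjacency matrix of the lattice. At $h=0$, Lebowitz's inequality yields the well-known bound $\partial_\beta G\leq GJG$, see \cite{GJ,Aizenman}. In a field, it yields
\begin{equation}\label{eq:idea}
(\partial_\beta+2dM\,\partial_h)\,G\leq GJG.
\end{equation}
So the zero-field bound survives, provided that $h$ increases at least $2dM$ times as fast as $\beta$. Since $M(\beta_c,h)\lesssim h^{1/3}$, this is the case along the segment from $(\beta_c-\theta,0)$ to $(\beta_c,h)$, for some $\theta\asymp h^{2/3}$. With the segment parametrised by $t\in[0,1]$, we get $\partial_tG_t\leq\theta\,G_tJG_t$. By \cite{DP}, the initial condition $G_0$ decays on the scale $\theta^{-1/2}\asymp h^{-1/3}$, which is the scale we want for $G_1$.

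A quadratic differential inequality allows blow-up, so one more input is needed. Concavity of the magnetisation bounds the susceptibility at time $t$ by a multiple of $(th)^{-2/3}$. Hence $\theta$ times the susceptibility has a bounded integral along the segment. In a suitable weighted supremum norm, this makes the inequality linear up to a small error, and Gr\"onwall's lemma gives \eqref{eq:upper}.

For \eqref{eq:lower}, we raise the field until $\ell$ is a large multiple of $|x|$, which can only decrease $G$. The susceptibility is then of order $\ell^2$. By the upper bound, most of it comes from $O(\ell^d)$ points at which $G$ is no larger than at $x$. Thus $G(0,x)\gtrsim\ell^{2-d}$.

Several of these ideas are borrowed. Extrapolation along lines whose slope is set by $M$ was used in \cite{AF} to study the magnetisation. The comparison of $(\beta_c,h)$ with $(\beta_c-ch^{2/3},0)$, at a cost controlled by $M/h$, is the plan of \cite{Panis}, where the interpolation is at constant $h$. Letting $h$ move with $\beta$ is what allows us to work with $G$ itself. A finite-difference form of $\partial_\beta G\leq GJG$ drives the bootstrap for pointwise bounds at zero field in \cite{DMPS}. Finally, our lower bounds use monotonicity in the manner of Fisher's exponent inequalities \cite{Fisher}.

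\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{sec:prelim} lists the known results that we use. Inequality \eqref{eq:idea} is derived in Section \ref{sec:diff} and integrated in Section \ref{sec:extrapolation}, which gives the upper bounds. Section \ref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

When a finite set $\Lambda$ and parameters $\beta,h\geq0$ are understood, we write $\langle\cdot\rangle=\langle\cdot\rangle_{\Lambda,\beta,h}$ and
\begin{equation}
m_x:=\langle\sigma_x\rangle,\qquad\tau_x:=\sigma_x-m_x,\qquad G(x,y):=\langle\sigma_x;\sigma_y\rangle=\langle\tau_x\tau_y\rangle.
\end{equation}
Direct differentiation gives
\begin{equation}\label{eq:derivatives}
\partial_hG(x,y)=\sum_{u\in\Lambda}\langle\tau_x\tau_y\tau_u\rangle,\qquad
\partial_\beta G(x,y)=\sum_{uv\in E(\Lambda)}\langle\tau_x\tau_y;\sigma_u\sigma_v\rangle.
\end{equation}

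\subsection{Correlation inequalities}

\begin{Prop}\label{prop:inequalities}
Let $\Lambda$ be finite, let $\beta,h\geq0$, and let $x,y,u,v\in\Lambda$, not necessarily distinct.
\begin{enumerate}
\item[$(i)$] \textup{(Griffiths \cite{Griffiths,KS})} One has $G(x,y)\geq0$. The quantities $\langle\sigma_x\rangle$ and $\langle\sigma_x\sigma_y\rangle$ are non-negative, and non-decreasing in $\Lambda$, $\beta$ and $h$.
\item[$(ii)$] \textup{(GHS \cite{GHS})} One has $\langle\tau_x\tau_y\tau_u\rangle\leq0$. In particular, $G(x,y)$ is non-increasing in $h$.
\item[$(iii)$] \textup{(Lebowitz \cite{Lebowitz}, see also \cite[Section~4.3]{GJ})} If $\sigma$ and $\sigma'$ are independent with law $\langle\cdot\rangle$, then
\begin{equation}\label{eq:Lebowitz}
\operatorname{Cov}\big((\sigma_x-\sigma'_x)(\sigma_y-\sigma'_y),\,(\sigma_u+\sigma'_u)(\sigma_v+\sigma'_v)\big)\leq0.
\end{equation}
\item[$(iv)$] \textup{(Schrader \cite{Schrader}, Messager--Miracle-Sol\'e \cite{MMS})} In infinite volume, $\langle\sigma_0\sigma_z\rangle_{\beta,h}$ is non-increasing in each of $|z_1|,\ldots,|z_d|$. So is $\langle\sigma_0;\sigma_z\rangle_{\beta,h}$, which differs from it by a constant.
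\end{enumerate}
\end{Prop}

\subsection{The two-point function at zero field}

\begin{Thm}[\cite{DP}]\label{thm:DP}
Let $d\geq4$. There are $c_0>0$, $C_0\geq1$ and $\theta_0\in(0,\beta_c\wedge e^{-1})$ such that, for $\theta\in(0,\theta_0]$ and $x\in\mathbb Z^d$,
\begin{equation}\label{eq:DP upper}
\langle\sigma_0\sigma_x\rangle_{\beta_c-\theta,0}\leq\frac{C_0}{(1+|x|)^{d-2}}\exp\Big(-\frac{|x|}{C_0\,\theta^{-1/2}\lambda(\theta)}\Big).
\end{equation}
If $d=4$, $\theta\in[0,\theta_0]$ and $|x|\leq c_0\theta^{-1/2}$, then
\begin{equation}\label{eq:DP lower}
\langle\sigma_0\sigma_x\rangle_{\beta_c-\theta,0}\geq\frac{c_0}{1\vee|x|^2\log|x|}.
\end{equation}
\end{Thm}

\begin{Rem}
For $d>4$, this is \cite[Remark~1.7]{DP}. For $d=4$, the two bounds appear in \cite[Section~1.1 and Theorem~1.4]{DP} in terms of the sharp length $L$. Summing them over $x$ gives $L^2/\log L\lesssim\chi(\beta_c-\theta,0)\lesssim L^2$. Since $\theta^{-1}\lesssim\chi(\beta_c-\theta,0)\lesssim\theta^{-1}|\log\theta|$ by \cite{Aizenman,AG}, one has $\theta^{-1/2}\lesssim L\lesssim\theta^{-1/2}|\log\theta|$, which gives the form above.
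\end{Rem}

\subsection{Magnetisation and susceptibility}

\begin{Thm}[\cite{AF}]\label{thm:AF}
Let $d\geq4$. There are $a,A>0$ and $h_0\in(0,e^{-1})$ such that, for $h\in(0,h_0]$,
\begin{equation}
a\,h^{1/3}\leq M(\beta_c,h)\leq\overline M(h):=A\,h^{1/3}\lambda(h).
\end{equation}
\end{Thm}

In finite volume, $m_x$ vanishes at $h=0$, and it is concave in $h\geq0$ by the GHS inequality. Together with Griffiths' inequality, this shows that for $\beta\leq\beta_c$ and $h\in(0,h_0]$,
\begin{equation}\label{eq:chi}
\sum_{y\in\Lambda}G(x,y)=\partial_hm_x\leq\frac{m_x}{h}\leq\frac{\overline M(h)}{h}.
\end{equation}

\section{A differential inequality for the truncated two-point function}\label{sec:diff}

Below, $\sum_{u\sim v}$ runs over \emph{ordered} pairs of neighbours in $\Lambda$.

\begin{Lem}\label{lem:diff}
Let $\Lambda$ be finite, $\beta,h\geq0$ and $\mu\geq M(\beta,h)$. For all $x,y\in\Lambda$,
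\begin{equation}
(\partial_\beta+2d\mu\,\partial_h)\,G(x,y)\leq\sum_{u\sim v}G(x,u)G(v,y).
\end{equation}
\end{Lem}

\begin{proof}
Set $\tau'_z:=\sigma'_z-m_z$, so that $\sigma_z-\sigma'_z=\tau_z-\tau'_z$. By the symmetry between $\sigma$ and $\sigma'$, the left-hand side of \eqref{eq:Lebowitz} is twice
\begin{equation*}
\operatorname{Cov}\big(\tau_x\tau_y-\tau_x\tau'_y,\ \sigma_u\sigma_v+\sigma_u\sigma'_v+\sigma'_u\sigma_v+\sigma'_u\sigma'_v\big).
\end{equation*}
Expand this using independence and $\langle\tau_z\rangle=0$. Inequality \eqref{eq:Lebowitz} becomes
\begin{equation}
\langle\tau_x\tau_y;\sigma_u\sigma_v\rangle+m_v\langle\tau_x\tau_y\tau_u\rangle+m_u\langle\tau_x\tau_y\tau_v\rangle\leq G(x,u)G(v,y)+G(x,v)G(u,y).
\end{equation}
Summing over $uv\in E(\Lambda)$ and using \eqref{eq:derivatives}, we find
\begin{equation}
\partial_\beta G(x,y)+\sum_{u\in\Lambda}\langle\tau_x\tau_y\tau_u\rangle\sum_{v\in\Lambda:\,v\sim u}m_v\leq\sum_{u\sim v}G(x,u)G(v,y).
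\end{equation}
The sum of the $m_v$ is at most $2d\mu$ by Griffiths' inequality, and $\langle\tau_x\tau_y\tau_u\rangle\leq0$ by the GHS inequality. The second term on the left is therefore at least $2d\mu\,\partial_hG(x,y)$.
\end{proof}

\section{Extrapolation from zero field: proof of the upper bounds}\label{sec:extrapolation}

\subsection{Integrating the differential inequality}

The next lemma does not involve the Ising model. When $d>4$, it is applied with $\theta L^2$ equal to a constant, and $k=1$ is enough.

\begin{Lem}\label{lem:gronwall}
Let $k,D\geq1$. There is $C=C(d,k,D)$ with the following property. Let $\Lambda\subset\mathbb Z^d$ be finite, $L\geq1$ and $\theta\geq L^{-2}$. Let $(G_t)_{t\in[0,1]}$ be a continuously differentiable family of symmetric matrices indexed by $\Lambda$, with non-negative entries. Set $\chi_t:=\max_x\sum_yG_t(x,y)$, and assume that for all $x,y,t$,
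\begin{enumerate}
\item[$(a)$] $G_0(x,y)\leq D(1+|x-y|)^{2-d}e^{-|x-y|/L}$;
\item[$(b)$] $\partial_tG_t(x,y)\leq\theta\sum_{u\sim v}G_t(x,u)G_t(v,y)$;
\item[$(c)$] $\theta\int_0^1\chi_s\,\mathrm ds\leq D$.
\end{enumerate}
Then $G_1(x,y)\leq C(1+|x-y|)^{2-d}e^{-|x-y|/R}$ for all $x,y$, for some $0<R\leq CL(\theta L^2)^{1/k}$.
\end{Lem}

\begin{proof}
In this proof, constants depend only on $d,k,D$. For $R\geq2L$ to be chosen, define
\begin{equation}
W(z):=(1+|z|)^{d-2}\Big(1+\frac{|z|}{L}\Big)^{k+2}e^{|z|/R},\qquad B(t):=\max_{x,y\in\Lambda}W(x-y)G_t(x,y).
\end{equation}
The function $B$ is continuous. By $(a)$, $B(0)\leq C_1:=D\sup_{s\geq0}(1+s)^{k+2}e^{-s/2}$.

If $u\sim v$, then $|x-y|\leq|x-u|+|v-y|+1$. Thus the polynomial part of $W$ at $x-y$ is at most $2^{d+k}$ times its value at the longer of $x-u$ and $v-y$, and
\begin{equation}
W(x-y)\lesssim W(x-u)\,e^{|v-y|/R}+e^{|x-u|/R}\,W(v-y).
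\end{equation}
Insert this in $(b)$. Since $G_t$ is symmetric,
\begin{equation}\label{eq:weighted}
W(x-y)\,\partial_tG_t(x,y)\lesssim\theta B(t)\max_{w\in\Lambda}\sum_{u\in\Lambda}G_t(w,u)e^{|w-u|/R}.
\end{equation}
In the last sum, the terms with $|w-u|\leq R$ contribute at most $e\chi_t$. The other terms contribute at most
\begin{equation}
B(t)\sum_{|z|>R}\frac{e^{|z|/R}}{W(z)}\lesssim B(t)\sum_{n>R}n\Big(\frac Ln\Big)^{k+2}\lesssim B(t)\,L^2\Big(\frac LR\Big)^k.
\end{equation}
Integrating \eqref{eq:weighted} and maximising over $x,y$, we obtain a constant $C_2$ such that
\begin{equation}\label{eq:integral}
B(t)\leq C_1+C_2\int_0^t\Big[\theta\chi_s+\theta L^2\Big(\frac LR\Big)^kB(s)\Big]B(s)\,\mathrm ds.
\end{equation}

Now set $B_*:=2C_1e^{C_2(D+1)}$ and $R:=2L(B_*\theta L^2)^{1/k}$, which is at least $2L$. If $B\leq B_*$ on $[0,t]$, then the bracket in \eqref{eq:integral} is at most $\theta\chi_s+1$ on this interval. Gr\"onwall's lemma and $(c)$ then give $B(t)\leq C_1e^{C_2(D+1)}=B_*/2$. By continuity, $B$ never reaches $B_*$. In particular $B(1)\leq B_*$, which implies the claim.
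\end{proof}

\subsection{The upper bounds in Theorems \ref{thm:main} and \ref{thm:main4}}

Both \eqref{eq:upper} and \eqref{eq:upper4} follow by letting $\Lambda\nearrow\mathbb Z^d$ in the next statement.

\begin{Prop}\label{prop:upper}
Let $d\geq4$ and $\varepsilon\in(0,1]$. There are $c,C,\delta>0$ such that, for $(\beta,h)\in\mathcal Q_\delta$, every finite $\Lambda$ and all $x,y\in\Lambda$,
\begin{equation}
\langle\sigma_x;\sigma_y\rangle_{\Lambda,\beta,h}\leq\frac{C}{(1+|x-y|)^{d-2}}\exp\Big(-c\frac{|x-y|}{\ell\,\lambda(\ell)^{3/2+\varepsilon}}\Big),\qquad\ell=\ell(\beta,h).
\end{equation}
\end{Prop}

\begin{proof}
The GHS and Griffiths inequalities give $\langle\sigma_x;\sigma_y\rangle_{\Lambda,\beta,h}\leq\langle\sigma_x\sigma_y\rangle_{\beta,0}$. Hence \eqref{eq:DP upper} settles the case $\ell=(\beta_c-\beta)^{-1/2}$.

Suppose that $\ell=h^{-1/3}$. Define
\begin{equation}
\theta:=\frac{h}{2d\,\overline M(h)}\asymp\frac{h^{2/3}}{\lambda(h)},\qquad L:=C_0\,\theta^{-1/2}\lambda(\theta),\qquad G_t(x,y):=\langle\sigma_x;\sigma_y\rangle_{\Lambda,\,\beta-(1-t)\theta,\,th}.
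\end{equation}
For $\delta$ small, we have $h\leq h_0$ and $\theta\leq\theta_0\wedge\beta$, so that $L\geq1$ and $\theta L^2\geq1$. We check the assumptions of Lemma \ref{lem:gronwall} with $D:=C_0\vee12$.

\smallskip
$(a)$ Griffiths' inequality gives $G_0(x,y)\leq\langle\sigma_x\sigma_y\rangle_{\beta_c-\theta,0}$, and \eqref{eq:DP upper} applies.

$(b)$ Along the segment, the magnetisation is at most $M(\beta_c,h)\leq\overline M(h)$. The segment has direction $(\theta,h)=\theta\,(1,2d\overline M(h))$, so $(b)$ is Lemma \ref{lem:diff} with $\mu=\overline M(h)$.

$(c)$ By \eqref{eq:chi} and the bound $\lambda(th)\leq(1+|\log t|)\lambda(h)$,
\begin{equation}
\theta\int_0^1\chi_t\,\mathrm dt\leq\int_0^1\frac{\overline M(th)}{\overline M(h)}\,\frac{\mathrm dt}{t}\leq\int_0^1t^{-2/3}(1+|\log t|)\,\mathrm dt=12.
\end{equation}

We apply the lemma with $k=2/\varepsilon$. As $\lambda(\theta)\asymp\lambda(h)\asymp\lambda(\ell)$, the resulting decay length satisfies
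\begin{equation}
R\lesssim L(\theta L^2)^{\varepsilon/2}\asymp\theta^{-1/2}\lambda(\theta)^{1+\varepsilon}\asymp\ell\,\lambda(\ell)^{3/2+\varepsilon}.
\end{equation}
Since $G_1(x,y)=\langle\sigma_x;\sigma_y\rangle_{\Lambda,\beta,h}$, this is the required bound.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

For $d>4$, we first turn Theorem \ref{thm:AF} into a lower bound on the susceptibility. Bounds of this kind go back to \cite{AF}.

\begin{Lem}\label{lem:chi lower}
Let $d>4$. For $r$ large enough and $\beta_c-r^{-2}\leq\beta\leq\beta_c$, one has $\chi(\beta,r^{-3})\gtrsim r^2$.
\end{Lem}

\begin{proof}
Consider a finite $\Lambda\ni0$, a field $H\in(0,h_0]$ and any inverse temperature in $[0,\beta_c]$. The GHS inequality and \eqref{eq:chi} give
\begin{equation}
\partial_\beta m_0=\sum_{uv\in E(\Lambda)}\big(\langle\tau_0\tau_u\tau_v\rangle+m_vG(0,u)+m_uG(0,v)\big)\leq2d\,\frac{\overline M(H)^2}{H}=2dA^2H^{-1/3}.
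\end{equation}
Integrating from $\beta$ to $\beta_c$ and letting $\Lambda\nearrow\mathbb Z^d$, we get $M(\beta,H)\geq aH^{1/3}-2dA^2r^{-2}H^{-1/3}$. Take $H=(b/r)^3$, where the constant $b>1$ satisfies $ab-2dA^2/b-A\geq1$. For $r$ large, we do have $H\leq h_0$. Since $M(\beta,r^{-3})\leq A/r$,
\begin{equation}\label{eq:increment}
M(\beta,H)-M(\beta,r^{-3})\geq\frac1r.
\end{equation}
On the other hand, concavity in the field gives
\begin{equation}
\langle\sigma_0\rangle_{\Lambda,\beta,H}-\langle\sigma_0\rangle_{\Lambda,\beta,r^{-3}}\leq H\sum_{y\in\Lambda}\langle\sigma_0;\sigma_y\rangle_{\Lambda,\beta,r^{-3}}.
\end{equation}
By Proposition \ref{prop:upper} and dominated convergence, the sum tends to $\chi(\beta,r^{-3})$ as $\Lambda\nearrow\mathbb Z^d$. Comparing with \eqref{eq:increment} yields $\chi(\beta,r^{-3})\geq r^2/b^3$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\textup{\ref{thm:main}}]
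Let $N$ be a large constant, and take $\delta$ so small that $\ell=\ell(\beta,h)\geq N^2$ on $\mathcal Q_\delta$. Given $|x|\leq\ell/N^2$, set
\begin{equation}
r:=N^2(1\vee|x|)\in[N^2,\ell],\qquad g(y):=\langle\sigma_0;\sigma_y\rangle_{\beta,r^{-3}}.
\end{equation}
As $h\leq r^{-3}$, the GHS inequality gives $\langle\sigma_0;\sigma_x\rangle_{\beta,h}\geq g(x)$. As $\beta_c-\beta\leq r^{-2}$, we have $\ell(\beta,r^{-3})=r$. For $N$ large, \eqref{eq:upper} and Lemma \ref{lem:chi lower} therefore apply at $(\beta,r^{-3})$, with constants that do not depend on $N$.

We split $\chi(\beta,r^{-3})=\sum_yg(y)$ into three parts. By \eqref{eq:upper}, the points outside $\Lambda_{Nr}$ contribute at most a constant times
\begin{equation}
\sum_{n>Nr}ne^{-cn/r}\lesssim\frac{r^2}{N}.
\end{equation}
The points of $\Lambda_{Nr}$ with $|y_i|<|x|$ for some $i$ lie on at most $2d|x|$ hyperplanes of the form $\{y_i=j\}$. By \eqref{eq:upper} again, they contribute at most a constant times
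\begin{equation}
|x|\sum_{z\in\mathbb Z^{d-1},\,|z|\leq Nr}(1\vee|z|)^{2-d}\lesssim|x|\,Nr\leq\frac{r^2}{N}.
\end{equation}
Every remaining point satisfies $|y_i|\geq|x_i|$ for all $i$, so that $g(y)\leq g(x)$ by Proposition \ref{prop:inequalities}$(iv)$. With Lemma \ref{lem:chi lower}, we obtain $c_1,C_1>0$, independent of $N$, such that
\begin{equation}
c_1r^2\leq\frac{C_1r^2}{N}+(3Nr)^dg(x).
\end{equation}
Fixing $N\geq2C_1/c_1$ gives $g(x)\gtrsim r^{2-d}\gtrsim(1\vee|x|)^{2-d}$, which proves \eqref{eq:lower}.
\end{proof}

In dimension four, it is enough to subtract the square of the magnetisation.

\begin{proof}[Proof of the lower bound in Theorem~\textup{\ref{thm:main4}}]
Let $\eta\in(0,c_0\wedge1]$ satisfy $9A^2\eta^2\leq c_0/2$, and let $|x|\leq\eta\,\ell(\log\ell)^{-3/2}$. For $\delta$ small, we have $|x|\leq c_0(\beta_c-\beta)^{-1/2}$ and
\begin{equation}
1\vee|x|^2\log|x|\leq\eta^2\ell^2(\log\ell)^{-2}.
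\end{equation}
Since $h\leq\ell^{-3}$, Griffiths' inequality, \eqref{eq:DP lower} and Theorem \ref{thm:AF} give
\begin{align*}
\langle\sigma_0;\sigma_x\rangle_{\beta,h}&\geq\langle\sigma_0\sigma_x\rangle_{\beta,0}-M(\beta_c,\ell^{-3})^2\\
&\geq\frac{c_0}{1\vee|x|^2\log|x|}-\frac{9A^2(\log\ell)^2}{\ell^2}\geq\frac{c_0/2}{1\vee|x|^2\log|x|}.\qedhere
\end{align*}
\end{proof}

\end{document}
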